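# On the Critical Rapidity of the 2nd Order Hard Pomeron and the Spectrum at Higher Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum of the 2nd order BFKL kernel is known to cover the whole real axis of the angular momentum $j$. We find its complete spectral resolution in the forward, azimuthally symmetric case. The discontinuity across the cut falls exponentially at large $j$, with a slope $Y_c$ which we compute exactly and which does not depend on the impact factor. The Mellin representation of the Green function therefore converges for rapidities $0<Y\le Y_c$, with nothing removed from the eigenfunctions, and diverges for $Y>Y_c$. The evolution equation has a unique solution below $Y_c$ and none beyond it. For any symmetric, regular kernel truncated at a higher order, the spectrum is the whole complex $j$ plane and the iteration series generically has zero radius of convergence.

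## 1 Introduction

The 2nd order BFKL kernel [1] contains a logarithm of the transverse momentum, which comes from the running of the coupling. It produces a non-Regge term $\propto\alpha_s^5Y^3$ in the exponent of the Green function [2,3]. Armesto, Bartels and Braun [4] found that it also extends the spectrum over all real $j$. They concluded that the Mellin integral is ill-defined for $Y>0$, and recovered the result of [2] by cutting off the spectrum and dropping non-perturbative pieces of the eigenfunctions.

Later work has mostly bypassed this difficulty by expanding in the coupling. Chirilli and Kovchegov [5] constructed eigenfunctions order by order, and these are now used in phenomenology [6]. Grabovsky [7] solved the equation formally by characteristics and then expanded the solution, leaving its singularities untreated. For models with the coupling $1/(b\ln q^2)$, saddle point estimates show a change of regime at $Y\sim1/\alpha_s^2$ [8]. To our knowledge it has not been established whether the kernel of [1] has a Green function at all.

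In this paper we settle this question. With $\bar\alpha=\alpha_s(\mu^2)N_c/\pi$ and $\beta=(11N_c-2N_f)/(12N_c)>0$, the Green function exists precisely up to

$$Y_c=\frac{1}{\beta\bar\alpha^2}\int_0^1\frac{d\gamma}{2\psi(1)-\psi(\gamma)-\psi(1-\gamma)}\simeq\frac{0.22}{\beta\bar\alpha^2}.\tag{1}$$

This holds for every $\bar\alpha>0$ and for the full kernel, with no diffusion approximation.

The variable which straightens the equation is taken from [4], and the characteristics are those of [7]. The new step is global control of the characteristics in the complex plane (Section 3). It gives the asymptotics of the discontinuity (Section 4) and the range of existence of solutions (Section 5). Section 6 treats higher orders. The mechanism at work there is known for operators on a circle [9], and we give a direct proof for our case.

## 2 Basic equations

As in [4], we consider forward scattering and azimuthally symmetric functions. We put $t=\ln(q^2/\mu^2)$ and write the wave function as $\phi(t)/q$. The evolution equation is $\partial_Y\phi=K\phi$, and the eigenvalues of $K$ are $\omega=j-1$. We use the transform

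$$f(p)=\int dt\,e^{-pt}\phi(t),\qquad \|\phi\|^2=\int dt\,|\phi|^2=\int\frac{d\nu}{2\pi}|f(i\nu)|^2,\tag{2}$$

where $p=\gamma-\tfrac12=x+iy$. A state will be denoted by either $\phi$ or $f$.

With $\varepsilon=\beta\bar\alpha^2$, the kernel is given by [1,5]

$$Ke^{pt}=\big[V-\varepsilon\,(t\chi+\tfrac12\chi')\big]e^{pt},\qquad V=\bar\alpha\chi+\bar\alpha^2\chi_1 .\tag{3}$$

Here

$$\chi(p)=\sum_{k\ge0}\Big[\frac1{a_k-p}+\frac1{a_k+p}-\frac2{k+1}\Big],\qquad a_k=k+\tfrac12,\tag{4}$$

is the denominator in the integrand of (1), and

$$\begin{aligned}\chi_1={}&-\frac\beta2\chi^2+\Big(\frac{5\beta+1}{3}-\frac{\pi^2}{12}\Big)\chi-\frac14\chi''+\frac32\zeta(3)+\frac{\pi^3}{4\sin\pi\gamma}\\
&-\frac{\pi^2\cos\pi\gamma}{4(1-2\gamma)\sin^2\pi\gamma}\Big[3+\Big(1+\frac{N_f}{N_c^3}\Big)\frac{2+3\gamma(1-\gamma)}{(3-2\gamma)(1+2\gamma)}\Big]\\
&-\sum_{k\ge0}(-1)^k\Big[\frac{\psi(k+1+\gamma)-\psi(1)}{(k+\gamma)^2}+(\gamma\to1-\gamma)\Big].\end{aligned}\tag{5}$$

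An integration by parts turns (3) into

$$Kf=\varepsilon\,(\chi f'+Wf),\qquad W=V/\varepsilon+\chi'/2 .\tag{6}$$

This operator is symmetric on Schwartz functions. In [4] the coefficient of $t$ was modified by a complex term of order $\bar\alpha^3$. We keep (3) as it stands.

We need three properties of these functions.

First, $\chi$ and $\chi_1$ are even, meromorphic and real on both axes. Their only poles are at $p=\pm a_k$, since $\cos\pi\gamma$ cancels the other apparent poles of (5).

Second, the Stirling and reflection formulas give $\chi=O(\ln(2+|p|))$ in each region $|y|\ge y_0>0$. In the sector $|x|\le|y|$, $|y|\to\infty$, all terms of (5) except the first two are bounded. Hence in this sector

$$\chi=-2\ln|y|+O(1),\qquad W=-2\ln^2|y|+O(\ln|y|).\tag{7}$$

Third, near the first pole, with $w=\frac12-p$,

$$\chi=\frac1w+2\sum_{k\ge1}\zeta(2k+1)w^{2k},\qquad \chi_1=-\frac1{2w^3}-\frac{\beta(\sigma_0+\frac12)}{w^2}+O\Big(\frac1w\Big),\tag{8}$$

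where $\sigma_0=(11+2N_f/N_c^3)/(12\beta)$.

Finally we specify the impact factors. A *source* is a meromorphic function $f\not\equiv0$ with two properties:

- Its poles lie on the real half-lines $|p|\ge\frac12$.
- It obeys $|f|\le Ce^{N|x|}$ at large $|y|$ in some sector $|x|\le\theta|y|$, $\theta>0$.

Examples are $\delta(t-t')$, for which $f=e^{-pt'}$, and any nonzero integrable $\phi$ of compact support.

A source is *smooth* if $|f|\le Ce^{-\kappa|y|}$ in such a sector, with $\kappa>0$. Examples are Gaussians in $t$ and the leading order virtual photon impact factors. The operator (6) preserves the conditions on smooth sources.

## 3 The $\nu$-representation and its continuation

By (4), $\chi(i\nu)$ decreases from $4\ln2$ to $-\infty$ as $|\nu|$ grows, and it has two simple zeros $\pm\nu_0$. They divide the axis into

$$I_1=(-\nu_0,\nu_0),\qquad I_2=(\nu_0,\infty),\qquad I_3=(-\infty,-\nu_0).$$

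Choose $\nu_l\in I_l$, with $\nu_1=0$, and define on $I_l$

$$z=\int_{\nu_l}^\nu\frac{d\nu'}{\chi(i\nu')},\qquad u_l(iz)=|\chi|^{1/2}\exp\Big(\frac i\varepsilon\int_{\nu_l}^\nu\frac V\chi\,d\nu'\Big)f(i\nu).\tag{9}$$

The integral for $z$ diverges at both ends of each interval, so $z$ maps each $I_l$ onto the whole real line. The map $f\mapsto(u_1,u_2,u_3)$ is unitary for the measure $dz/2\pi$, and it turns $K$ into $-i\varepsilon\partial_z$ on each line. This operator is already essentially self-adjoint on smooth functions of compact support, so no prescription at $\pm\nu_0$ is needed.

Thus *$K$ has a unique self-adjoint realization. Its spectrum is the real axis, is purely absolutely continuous, and has multiplicity three.*

In particular, one eigenfunction for each $\omega$ does not give a complete set. A complete orthonormal set consists of the functions

$$f_{l\omega}(i\nu)=\frac1{\sqrt{\varepsilon|\chi|}}\exp\Big(\frac i\varepsilon\int_{\nu_l}^\nu\frac{\omega-V}{\chi}\,d\nu'\Big),\qquad\nu\in I_l,\tag{10}$$

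extended by zero outside $I_l$. The projections of a source and its spectral density are

$$F_l(\omega)=\frac1{2\pi\sqrt\varepsilon}\int dz\,e^{-i\omega z/\varepsilon}u_l(iz),\qquad\rho(\omega)=\sum_l|F_l(\omega)|^2 .\tag{11}$$

Up to a factor $-2\pi i$, $\rho$ is the discontinuity of the partial wave across the cut. For non-normalizable sources (11) is an improper integral, whose convergence is shown below.

To shift the contour in (11) we need the flow

$$\partial_\tau R_\tau(p)=\chi(R_\tau(p)),\qquad R_0(p)=p .\tag{12}$$

The trajectory $x_\tau=R_\tau(0)$ is real. It reaches the poles $\pm\frac12$ at $\tau=\pm\tau_0$, where

$$\tau_0=\int_0^{1/2}\frac{dp}{\chi(p)}=\frac{\varepsilon Y_c}2 .\tag{13}$$

On this segment $\chi\ge1/w$ by (8), and $\chi\ge4\ln2>8/3$ by (4). Therefore

$$2\tau_0\le2\int_0^{1/2}\min(w,\tfrac38)\,dw=\frac{15}{64}<\tau_*\equiv0.24 .$$

The key fact is that every other trajectory starting on the imaginary axis lives longer: *for real $\nu\ne0$, $R_\tau(i\nu)$ exists for $|\tau|\le\tau_*$ and stays off the real axis.*

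By symmetry it suffices to take $\nu>0$ and $\tau>0$. Write $R_\tau(i\nu)=x+iy$. As long as $y>0$, Eq. (4) gives

$$\dot y\ge-\sum_{k\ge0}\frac{y}{(a_k+x)^2+y^2}\ge-\frac{\pi\sinh2\pi y}{\cosh2\pi y+\cos2\pi x}\ge-\pi\coth\pi y,\tag{14}$$

where in the second step the sum was extended to all integers. It follows that $\partial_\tau\ln\cosh\pi y\ge-\pi^2$. If $y\ge1$ at some moment, then at all later moments up to $\tau_*$

$$\ln\cosh\pi y\ge\pi-\ln2-\pi^2\tau_*>0 .$$

It remains to treat the initial stage, during which $y<1$. For $|x|\le\frac12$ each term of $\mathrm{Re}\,\chi$ is non-increasing in $y$, so we may bound it by its value at $y=1$. For $0\le a\le1$,

$$\sum_{k\ge0}\Big[\frac{k+a}{(k+a)^2+1}-\frac1{k+1}\Big]\ge\frac a2-1-\sum_{k\ge2}\frac1{k^3}=\frac a2-\zeta(3).$$

Here the terms with $k\ge1$ were bounded by their values at $a=1$. Adding the cases $a=\frac12\pm x$, we get $\dot x\ge\frac12-2\zeta(3)>-2$ whenever $|x|\le\frac12$. So $x\ge-0.48$ throughout this stage, and the first inequality in (14) gives $\dot y\ge-Cy$.

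In both stages $y$ stays above a positive constant. The logarithmic bound on $\chi$ then excludes escape to infinity, and the statement is proved.

At large $|y|$ the flow is simple. For $|x|\le\frac12$ and complex $|Z|\le1$, we apply (7) in the disc of radius $|y|/4$ around $p$ and find

$$R_Z(p)=p-2Z\ln|y|+O(|Z|),\qquad\int_0^ZW(R_r(p))\,dr=-Z\big[2\ln^2|y|+O(\ln|y|)\big].\tag{15}$$

Now put $Z=\tau+iz$ and $P_l(Z)=R_\tau(i\nu(z))$, with $\nu\in I_l$. Since $\partial_pR_\tau=\chi(R_\tau)/\chi(p)$, we have $\partial_zP_l=i\partial_\tau P_l$. Hence $P_2$ and $P_3$ are holomorphic in the strip $|\tau|<\tau_*$. The function $P_1$ is holomorphic in the same strip cut along the real segments $|\tau|\ge\tau_0$. None of them takes a value on the real half-lines $|p|\ge\frac12$.

For any source, (9) therefore continues to these domains as

$$u_l(Z)=|\chi(i\nu_l)|^{1/2}\exp\Big(\int_0^ZW(P_l)\,dZ'\Big)f(P_l(Z)).\tag{16}$$

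Equivalently, $u_l(\tau+iz)$ is given by (9) with $f$ replaced by

$$T_\tau f(p)=\exp\Big(\int_0^\tau W(R_r(p))\,dr\Big)f(R_\tau(p)).\tag{17}$$

By (15), $|T_\tau f(i\nu)|\le Ce^{-\tau\ln^2|\nu|}$ at large $|\nu|$, uniformly for $0\le\tau\le\tau_*$. So $u_l$ is integrable and square integrable on each vertical line with $\tau>0$ in its domain.

The integrals over horizontal segments vanish as $|z|\to\infty$. They are $O(|\chi|^{1/2})$ when $\nu\to\pm\nu_0$, and $O(|\chi|^{1/2}/\ln^2|\nu|)$ when $|\nu|\to\infty$. Cauchy's theorem now shows that (11) converges and that

$$e^{\omega\tau/\varepsilon}F_l(\omega)=\frac1{2\pi\sqrt\varepsilon}\int dz\,e^{-i\omega z/\varepsilon}u_l(\tau+iz).\tag{18}$$

This holds for $0<\tau<\tau_0$ if $l=1$, and for $0<\tau<\tau_*$ if $l=2,3$.

Plancherel's formula gives the amplitude for two sources $g$ and $f$:

$$A_{gf}(Y)\equiv\sum_l\int_{-\infty}^\infty d\omega\,e^{\omega Y}\,\overline{F_l^g}\,F_l^f=\int\frac{d\nu}{2\pi}\,\overline{T_\tau g(i\nu)}\;T_\tau f(i\nu),\qquad\tau=\frac{\varepsilon Y}2 .\tag{19}$$

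Both integrals converge absolutely for $0<Y<Y_c$. For smooth sources the factor $e^{-\kappa|\nu|}$ permits negative $\tau$ as well, so (19) then holds for $|Y|<Y_c$.

## 4 The discontinuity at large $j$. The critical rapidity

The behavior of $\rho$ as $\omega\to+\infty$ is governed by the branch point $Z=\tau_0$ of $u_1$. Let

$$v=\sqrt{2(\tau_0-Z)},\qquad\mathrm{Re}\,v>0,\qquad w=\tfrac12-P_1(Z).$$

From (8), $v^2/2=\int_0^w dw'/\chi=\frac12w^2(1+O(w^3))$. Thus $w=v+O(v^4)$ is holomorphic at $v=0$. This relation holds for real $Z<\tau_0$, and hence in a cut disc around $\tau_0$.

Eq. (8) also gives

$$W\,dZ=-\frac W\chi\,dw=\Big(\frac1{2\beta w^2}+\frac{\sigma_0}w+O(1)\Big)dw .$$

Let $f\propto w^m$ near $w=0$, where $m$ is an integer and is negative for a pole. Then

$$u_1=v^\sigma e^{-1/(2\beta v)}h(v),\qquad\sigma=\sigma_0+m,\tag{20}$$

with $h$ holomorphic at the origin and $h(0)\ne0$. No source can cancel the essential singularity, which comes from the triple pole of $\chi_1$.

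Fix a small $r>0$ with $\tau_1=\tau_0+r^2/2<\tau_*$. We move the three contours to $\mathrm{Re}\,Z=\tau_1$, leaving a loop around the cut for $l=1$. The vertical parts contribute $O(e^{-\omega\tau_1/\varepsilon})$. The loop contributes

$$\frac{e^{-\omega Y_c/2}}{2\pi i\sqrt\varepsilon}\int_{-ir}^{ir}dv\,v^{\sigma+1}h(v)\exp\Big(\frac{\omega v^2}{2\varepsilon}-\frac1{2\beta v}\Big),\tag{21}$$

where the path lies in the right half-plane. We rescale

$$v=\frac\xi{2\beta\lambda},\qquad\lambda=\frac1\beta\Big(\frac\omega{4\bar\alpha^2}\Big)^{1/3}.$$

The exponent becomes $\lambda S(\xi)$, with $S=\xi^2/2-1/\xi$.

Take the path along $\mathrm{Re}\,\xi=\frac12$. The two short segments which join it to $v=\pm ir$ add only $O(e^{-\omega r^2/4\varepsilon})$ to the integral. On this line

$$\mathrm{Re}\,S=\tfrac14-\tfrac12\big(|\xi|^2+|\xi|^{-2}\big).$$

Its only maxima are the saddle points $\xi=e^{\pm i\pi/3}$, where $S=-\frac34\pm i\frac{3\sqrt3}4$ and $S''=3$. Laplace's method therefore applies, and we obtain

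$$\rho(\omega)=C_f\,\lambda^{-2\sigma-5}\,e^{-\omega Y_c-3\lambda/2}\Big[\cos^2\Big(\frac{3\sqrt3}4\lambda+\frac\pi3(\sigma+1)\Big)+O\Big(\frac1\lambda\Big)\Big],\tag{22}$$

with $C_f>0$. Negative $\omega$ cause no difficulty for any $Y>0$, by (19). We have reached the main result:

*For every source, every $\bar\alpha>0$ and $Y>0$, the Mellin integral $\int d\omega\,e^{\omega Y}\rho(\omega)$ converges if and only if $Y\le Y_c$.*

Every source thus couples to arbitrarily large $j$, and no choice of impact factor in our class restores an intercept. The large values of $j$ are nevertheless harmless up to $Y_c$. The value of $Y_c$ is fixed by the leading order eigenvalue and by $\beta$. The 2nd order triple pole supplies the factor $e^{-3\lambda/2}$, which keeps the amplitude and all its left derivatives finite at $Y_c$.

## 5 Transition to the $q$ space. The evolution equation

Let $\Psi_{l\omega}(t)$ be the eigenfunctions (10) in the $t$ space. Taking two $\delta$-functions as sources in (19), we find for $0<Y<Y_c$

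$$G(Y;t,t')\equiv\sum_l\int d\omega\,e^{\omega Y}\Psi_{l\omega}(t)\Psi^*_{l\omega}(t')=\int\frac{d\nu}{2\pi}\,M_\tau(\nu)\,e^{(L-t)\bar R+(L-t')R}.\tag{23}$$

Here $L=1/(\beta\bar\alpha)$, $\tau=\varepsilon Y/2$, $R=R_\tau(i\nu)$, and

$$M_\tau(\nu)=\exp\Big(\mathrm{Re}\int_0^\tau\big[2\chi_1/\beta+\chi'\big](R_r(i\nu))\,dr\Big).$$

In the $q$ space $G$ is to be divided by $\pi qq'$. A single integral of this type was obtained in [4] after the non-perturbative contributions were discarded. Eq. (23) is an identity for the full spectral integral.

As a check, let $\bar\alpha\to0$ at fixed $t$, $t'$ and $0<\tau<\tau_0$. By (4), $\mathrm{Re}\,\chi(x+iy)<\chi(x)$ for $|x|<\frac12$ and $y\ne0$. Hence $\mathrm{Re}\,R_\tau(i\nu)<x_\tau$ for $\nu\ne0$: this is true at small $\tau$, and at a first crossing the velocities would have the wrong order.

The maximum at $\nu=0$ is non-degenerate, since $R_\tau''(0)=\chi(x_\tau)\chi'(x_\tau)/\chi^2(0)>0$. The weight $M_\tau$ does not depend on $\bar\alpha$, and (15) controls large $\nu$. Laplace's method gives

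$$G=\sqrt{\frac{\chi(x_\tau)}{4\pi L\chi'(x_\tau)}}\;\exp\Big[(2L-t-t')\,x_\tau+\frac2\beta\int_0^{x_\tau}\frac{\chi_1}\chi\,dp\Big]\big(1+O(\bar\alpha)\big).\tag{24}$$

Expanding the leading exponent in $\tau$, with $\chi(p)=\chi(0)+14\zeta(3)p^2+\dots$, we get

$$2Lx_\tau=\bar\alpha\chi(0)Y+\tfrac76\,\zeta(3)\,\chi^2(0)\,\beta^2\bar\alpha^5Y^3+\dots$$

This reproduces the non-Regge term of [2–4].

One might suspect that only the spectral representation fails at $Y_c$, and that a non-normalizable solution survives. We now exclude this.

The kernel falls as $e^{-|t-t'|/2}$ up to powers, so we admit growth $e^{c|t|}$ with any $c<\frac12$. A *solution on* $[0,Y_1]$ is a family $\phi_Y$, continuous in the norm $\|e^{-c|t|}\phi\|$ for some $c\in(0,\frac12)$, such that

$$\partial_Y\langle g|\phi_Y\rangle=\langle Kg|\phi_Y\rangle\tag{25}$$

for all smooth sources $g$. The initial condition is a smooth source $f$.

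We begin with a duality argument of Holmgren's type. There is a $\delta>0$, depending only on $c$, such that $R_Z(p)$ exists and avoids the real half-lines $|p|\ge\frac12$ for $\mathrm{Re}\,p=\pm c$ and $|Z|\le\delta$. This follows from compactness at bounded $y$ and from (15) at large $y$.

On these two lines $|T_Zg|\le Ce^{-\kappa|y|/2}$. Moreover, $\partial_Z^kT_Zg=(K/\varepsilon)^kg$ at $Z=0$. Cauchy's inequality and Plancherel's formula give

$$\|e^{c|t|}K^kg\|\le C_g\,k!\,(\varepsilon/\delta)^k .\tag{26}$$

By (25), the $k$-th derivative of $\langle g|\phi_Y\rangle$ is $\langle K^kg|\phi_Y\rangle$. By (26), this function extends holomorphically to a neighborhood of the closed interval $[0,Y_1]$. Its derivatives at $Y=0$ are $\langle g|K^k|f\rangle$, which are also those of $A_{gf}$. Hence the solution is unique, and $\langle g|\phi_Y\rangle=A_{gf}(Y)$ below $Y_c$.

Landau's theorem [10] states that the Laplace transform of a positive measure is singular at a finite end point of its interval of convergence. By Section 4, $A_{ff}$ is therefore singular at $Y_c$. A solution with $Y_1\ge Y_c$ would continue it through this point, which is impossible. Since $A_{ff}$ is holomorphic for $|\mathrm{Re}\,Y|<Y_c$, its Taylor series has radius exactly $Y_c$.

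It remains to construct the solution for $Y_1<Y_c$. Let $d=\varepsilon Y_1/2<\tau_0$. Let $\Gamma$ be the imaginary axis, with the part near the origin replaced by the image under $P_1$ of the broken line

$$-i\eta\;\to\;-d-i\eta\;\to\;-d+i\eta\;\to\;i\eta .$$

For small $\eta>0$, $\Gamma$ lies in a strip $|x|\le c'<\frac12$.

For $0\le\tau\le2d$ the flow exists on $\Gamma$ and avoids the real half-lines. On the straight part this holds because $2d<\tau_*$. On the remaining part $R_\tau(P_1(Z))=P_1(Z+\tau)$, and $Z+\tau$ stays in the cut strip. We put

$$\phi_Y(t)=\int_\Gamma\frac{dp}{2\pi i}\,e^{pt}\,T_{\varepsilon Y}f(p).\tag{27}$$

This function is continuous in $Y$ and bounded by $Ce^{c'|t|}$. At $Y=0$ the contour can be straightened, which gives the initial condition. Finally,

$$\langle g|\phi_Y\rangle=\int_\Gamma\frac{dp}{2\pi i}\,\overline{g(-\bar p)}\;T_{\varepsilon Y}f(p),\qquad\varepsilon\,\partial_\tau T_\tau f=KT_\tau f,$$

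and one integration by parts yields (25).

To summarize: *for every smooth source, the 2nd order BFKL equation has a solution on $[0,Y_1]$ if and only if $Y_1<Y_c$. The solution is unique and is given by (27). The iteration series $\sum_kY^k\langle f|K^k|f\rangle/k!$ has radius of convergence exactly $Y_c$.*

## 6 The kernel in higher orders

Let the kernel now be truncated at order $\bar\alpha^{n+1}$, with $n\ge2$. By renormalization group invariance, its action on $e^{pt}$ is a series in $\alpha_s(q^2)$, re-expanded in $\bar\alpha$. Hence

$$K=\sum_{k=0}^nB_k(\nu)\,t^k,\qquad t=i\partial_\nu,\qquad B_n=\bar\alpha(-\beta\bar\alpha)^n\chi(i\nu).\tag{28}$$

We do not need the other coefficients. We assume only two properties, both true in the first two orders: $K$ is symmetric on Schwartz functions, and the $B_k$ are smooth with polynomially bounded derivatives.

Take one of the zeros $\nu_*=\pm\nu_0$ and remove the factor $e^{i\nu_*t}$ from the wave function. Then $X=\nu-\nu_*$ acts as $-i\partial_t$. We have $B_n=c_*X+O(X^2)$, where the real constant $c_*\ne0$ has opposite signs at the two zeros.

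Symmetry requires $\mathrm{Im}\,B_{n-1}=nB_n'/2$. So $K=K_0+K_1$, where, for some real $b$,

$$K_0=c_*t^{n-1}\Big(-it\partial_t-\frac{in}2+b\Big),\qquad K_1=X^2C_nt^n+XC_{n-1}t^{n-1}+\sum_{k\le n-2}C_kt^k .\tag{29}$$

Both operators are symmetric, and the $C_k(\nu)$ are smooth. We shall use functions supported near $\nu_*$. We may therefore multiply $K_1$ on both sides by a real cutoff in $\nu$ and take the $C_k$ to have compact support.

Let $\mathcal S^r$ be the class of functions with $\partial_t^k\phi=O((1+|t|)^{r-k})$ for all $k$. A smooth function of $\nu$ with compact support acts as a convolution with a Schwartz function. It preserves $\mathcal S^r$, and it agrees with the first $J$ terms of its Taylor series in $X$ up to an error in $\mathcal S^{r-J}$.

Consequently $K_1$ maps $\mathcal S^r$ to $\mathcal S^{r+n-2}$, and it maps power tails to asymptotic series of powers. On the other hand,

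$$K_0|t|^{-n/2-ib-k}=ikc_*\,t^{n-1}|t|^{-n/2-ib-k},$$

which vanishes only for $k=0$. For arbitrary $A_\pm$ we can thus fix the coefficients in

$$\phi=A_\pm|t|^{-n/2-ib}\Big(1+\sum_{k=1}^nd_k^\pm|t|^{-k}\Big),\qquad t\to\pm\infty,\tag{30}$$

one after another, so that $(K_0+K_1)\phi\in\mathcal S^{-n/2-2}$.

Cutting $\phi$ off in $\nu$ near $\nu_*$ changes it only by a Schwartz function. Since $n\ge2$, both $\phi$ and $K\phi$ are then square integrable. So $\phi$ belongs to the domain of the adjoint operator $K^\dagger$.

The integrand of $\langle\phi|K_1\phi\rangle$ is $O(t^{-2})$. This number is real, as one sees by cutting $\phi$ off at large $|t|$ and passing to the limit in $\mathcal S^{-n/2+1/4}$. For the other part,

$$\mathrm{Im}(\bar\phi K_0\phi)=-\tfrac12c_*\,\partial_t\big(t^n|\phi|^2\big).$$

Therefore

$$\mathrm{Im}\langle\phi|K^\dagger\phi\rangle=-\frac{c_*}2\big(|A_+|^2-(-1)^n|A_-|^2\big).\tag{31}$$

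Functions built at the two zeros have disjoint supports in $\nu$, so they give no cross terms. Together they span a four-dimensional space on which the form (31) has two positive and two negative squares.

By von Neumann's decomposition [11], this form equals $\|\phi_+\|^2-\|\phi_-\|^2$, where $\phi_\pm$ are the components of $\phi$ in $\ker(K^\dagger\mp i)$. Both kernels thus have dimension at least two. The dimension of $\ker(K^\dagger-\omega)$ is constant in each open half-plane [11]. We conclude:

*For every kernel (28) with $n\ge2$ and every non-real $j$, the eigenvalue equation has at least two independent square integrable solutions. The kernel is not essentially self-adjoint, and the spectrum of its closure is the whole complex plane.*

This has a direct consequence for iterations. Let $f$ be a smooth source, and let $f_a=e^{-pa}f$ be the same source with its scale $\ln Q^2$ shifted by $a$. Suppose that

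$$\sum_k\frac{Y^k}{k!}\langle f_a|K^k|f_a\rangle\tag{32}$$

has a positive radius of convergence. Then $\|K^kf_a\|^2=\langle f_a|K^{2k}|f_a\rangle\le C^{k+1}k!^2$, so $f_a$ is an analytic vector of $K$.

Suppose further that such values of $a$ have a finite accumulation point. If $h$ is orthogonal to all the corresponding $f_a$, the analytic function $a\mapsto\int d\nu\,\bar hf\,e^{-i\nu a}$ vanishes identically, and so $h=0$. The analytic vectors would then span a dense set. By Nelson's theorem [11], a symmetric operator with this property is essentially self-adjoint, which contradicts the result above.

Hence *for $n\ge2$ the series (32) diverges for every $Y\ne0$, at all scales outside a discrete set.*

## 7 Conclusions

We have determined the spectrum of the truncated BFKL kernel and the convergence of its iteration series for smooth sources. The last line of the table holds under the two assumptions of Section 6.

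| Order of the kernel | Spectrum in the $j$ plane | Radius of convergence in $Y$ |
|---|---|---|
| 1st | half-line | $\infty$ |
| 2nd | real axis, multiplicity three | $Y_c$ of Eq. (1) |
| 3rd and higher | whole plane | $0$, outside a discrete set of scales |

At the 2nd order the cut found in [4] is present for every source, but it does not by itself invalidate the complex angular momentum representation. That representation is exact up to $Y_c$, and beyond $Y_c$ the equation has no solution. For $N_c=3$, $N_f=4$ and $\bar\alpha=0.2$, Eq. (1) gives $Y_c\simeq8$.

These statements concern kernels truncated at a fixed order in $\alpha_s(\mu^2)$, at fixed $\mu$. They do not imply a singularity of QCD amplitudes. A kernel with a resummed coupling and an infrared regularization is a different operator, and our results show that some such modification is unavoidable beyond $Y_c$. Non-zero conformal spins and non-forward scattering have not been considered here.
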